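\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\area}{area}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}

\title{Longest increasing subsequences are rarely unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A typical permutation of $\{1,\dots,n\}$ has many increasing subsequences of maximum length. The problem of counting the permutations that have only one was highlighted by B\'ona and DeJonge. We solve it on the logarithmic scale: their proportion is $e^{-(\kappa+o(1))\sqrt n}$ for a constant $0<\kappa<\infty$. We also prove that the length of the longest increasing subsequences and the logarithm of their number satisfy a joint large deviation principle with speed $\sqrt n$. In particular, the expected number of longest increasing subsequences is $e^{(\lambda+o(1))\sqrt n}$ for a constant $0<\lambda<\infty$.
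\end{abstract}

\section{Introduction}

Let $L_n$ be the maximum length of an increasing subsequence in a uniformly random permutation of $\{1,\dots,n\}$. Hammersley~\cite{Ham} proved that $L_n/\sqrt n$ converges to a constant, which Logan and Shepp~\cite{LS} and Vershik and Kerov~\cite{VK} showed to be $2$. Baik, Deift and Johansson~\cite{BDJ} found the limiting distribution of $L_n$, and Dauvergne and Vir\'ag~\cite{DV} found the scaling limit of the subsequence itself.

The large deviations of the length were determined by Sepp\"al\"ainen~\cite{Sep} and by Deuschel and Zeitouni~\cite{DZ}. We state what we need from their work in Hammersley's geometric model. Let $\Pi$ be a Poisson process of intensity one in the plane, let $Q_t=(0,t)^2$, and let $L(Q_t)$ be the largest number of points of $\Pi\cap Q_t$ that increase in both coordinates.

\begin{theorem}[Sepp\"al\"ainen; Deuschel and Zeitouni]\label{thm:length}
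For every $\eps>0$ there is $c>0$ such that, for all large $t$,
\[ \Pr[L(Q_t)\le(2-\eps)t]\le e^{-ct^2}\qquad\text{and}\qquad \Pr[L(Q_t)\ge(2+\eps)t]\le e^{-ct}. \]
\end{theorem}

Much less is known about the number $N_n$ of increasing subsequences of length $L_n$. Lifschitz and Pittel~\cite{LP} estimated the number of all increasing subsequences, but being longest is a global condition which such counts do not capture. Krabbe, Schawe and Hartmann~\cite{KSH} studied $N_n$ numerically. They found that $\log N_n$ is typically about $0.347\sqrt n$, and they sampled far into its tails in search of a large deviation rate function. At the extreme of the lower tail are the permutations with a unique longest increasing subsequence. B\'ona and DeJonge~\cite{BD} studied these within pattern-avoiding classes and pointed to the unrestricted count as a difficult problem. We determine the order of the exponent in this problem and prove that the leading constant exists.

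\begin{theorem}\label{thm:main}
There is a constant $0<\kappa<\infty$ such that the number of permutations of $\{1,\dots,n\}$ with a unique longest increasing subsequence is
\[ n!\cdot e^{-(\kappa+o(1))\sqrt n}. \]
\end{theorem}

The same method applies to the whole distribution of $N_n$.

\begin{theorem}\label{thm:ldp}
The vector $(L_n,\log N_n)/\sqrt n$ satisfies a large deviation principle on $\R^2$ with speed $\sqrt n$ and a good rate function. For every real $\beta$, the limit
\[ \lambda(\beta)=\lim_{n\to\infty}\frac{1}{\sqrt n}\log\E\big[N_n^\beta\big] \]
exists and is finite. Moreover, $\lambda(1)>0$.
\end{theorem}

The closest earlier result that we know of is due to Duminil-Copin, Kesten, Nazarov, Peres and Sidoravicius~\cite{DKNPS}. For directed last-passage percolation on $\mathbb Z^d$ with finitely many weight values, they showed that there are exponentially many maximal paths outside an event of exponentially small probability. The inequality $\kappa>0$ is a counterpart of their theorem for permutations.

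The main difficulty is the existence of the limits. For the upper tail of the length, one places squares along the diagonal and concatenates their chains. This fails for the number of longest chains, because a longer chain can usually be found by cutting the corners between the squares. Removing all points from the regions where this can happen costs a factor exponential in their area, which is far too much. Instead, we show that configurations of one large size can be enlarged to any much larger size. This general strategy for proving that a rate exists was used by Basu, Ganguly and Sly~\cite{BGS} for the upper tail in first-passage percolation. In our setting the enlargement must control the set of longest chains exactly, since a gain of a single point could change that set completely.

\medskip
\textbf{Notation, terminology and preliminaries.}
We order $\R^d$ coordinatewise and write $\|\cdot\|$ for the maximum norm. For $p\le q$ in $\R^2$, let $R(p,q)$ be the open, possibly empty, rectangle with corners $p$ and $q$. A \emph{chain} is a totally ordered subset of $\Pi$. For a bounded region $R$, let $L(R)$ be the maximum size of a chain in $R$, let $N(R)\ge1$ be the number of chains in $R$ of that size, and let $S(R)=\log N(R)$. We use $L,N,S$ for permutations in the same way. Given that $Q_t$ contains exactly $n$ points, their relative order is a uniformly random permutation, independent of the two sets of coordinates. For $t=\sqrt n$, this condition has probability $\Theta(1/t)$.

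If $R$ is a product set of area $A$, the first moment bound gives, for every integer $k\ge1$,
\begin{equation}\label{eq:first}
\Pr[L(R)\ge k]\le \frac{A^k}{k!^2}\le\Big(\frac{e^2A}{k^2}\Big)^k.
\end{equation}
For a rectangle $R$, the law of $L(R)$ depends only on the area and is stochastically increasing in it. Theorem~\ref{thm:length} therefore gives, for every $\eps>0$, some $c>0$ such that for all large $t$ and all rectangles of area $A\le t^2$,
\begin{equation}\label{eq:rect}
\Pr\big[L(R)\le2\sqrt A-\eps t\big]\le e^{-ct^2},\qquad \Pr\big[L(R)\ge2\sqrt A+\eps t\big]\le e^{-ct}.
\end{equation}
An event is \emph{decreasing} if it is preserved by deleting points. Harris' inequality for Poisson processes (see~\cite[Chapter~20]{LaP}) states that decreasing events are positively correlated.

\subsection{Proof sketch}
Lemma~\ref{lem:many} shows that $N_n$ is rarely small. We prove that a longest chain passes through many unit cells in which one of its points can be exchanged for another.

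For the limits, suppose that some behaviour of $(L,N)$ has probability $e^{-\alpha t}$ in $Q_t$ along a sequence of sizes $t$. We reproduce it, at almost the same rate, in every sufficiently large square. In Lemma~\ref{lem:blocks}, we cut a longest chain into a bounded number of blocks. In most blocks the chain is nearly straight and evenly spaced. Since the lower tail in Theorem~\ref{thm:length} is so thin, each part of the chain is also essentially at least as long as a typical longest chain with the same ends.

In Lemma~\ref{lem:glue}, we repeat each block many times, keeping the blocks in order. Typical surroundings then offer only small gains to a chain that leaves the copies. To remove these gains, we put a short chain of extra points at both ends of every copy. A chain that misses the corner of a block of size $m$ by a distance $d$ can gain about $\sqrt{dm}$ points. We therefore place a large multiple of $\sqrt{dm}$ extra points within distance $d$ of the corner, simultaneously for all small $d$. This spacing costs only a constant factor in probability per point, and it forces every longest chain through every corner.

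\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ldp}}

\subsection{Finding many longest chains}
The proof of the first lemma is a local modification argument in the spirit of van den Berg and Kesten~\cite{BK} and of~\cite{DKNPS}.

\begin{lemma}\label{lem:many}
There is $c>0$ such that $\Pr[N_n\le e^{c\sqrt n}]\le e^{-c\sqrt n}$ for all large $n$.
\end{lemma}
\begin{proof}
It suffices to prove such a bound for $N(Q_t)$, where $t=\sqrt n$. Let $r=\lceil t\rceil$ and $a=1000$, and divide $Q_t$ into $r\times r$ equal cells. Call a cell \emph{special} if it contains exactly $2(a+3)$ points, with relative order $2,1,4,3,6,5,\dots$. Each cell is special with probability at least an absolute constant $q>0$.

Mark the cells independently with probability $u\in[0,1]$. The \emph{weight} of a chain is its size, except that at most two points are counted in each marked special cell. Let $W_u$ be the maximum weight of a chain, so that $W_1\le W_u\le W_0=L(Q_t)$. We first show that, for an absolute constant $\eps>0$ and all large $t$,
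\begin{equation}\label{eq:gap}
\E W_1\le(2-4\eps)t.
\end{equation}
We may assume that $\E W_1\ge1.9t$. By Theorem~\ref{thm:length} and~\eqref{eq:first}, $W_0/t\to2$ in $L^1$. Hence $t\le W_1\le W_0\le3t$ with probability at least $0.9-o(1)$.

For a cell $X$, let $W^X$ be the maximum weight of a chain avoiding $X$. Call $X$ \emph{receptive} if some chain of weight at least $W^X-a$ consists of points below the lower left corner or above the upper right corner of $X$. This depends only on the other cells and their marks. If $X$ is receptive and special, then the maximum weight is at least $W^X+3$ when $X$ is unmarked, and at most $W^X+2$ when it is marked. Differentiating with respect to $u$ gives
\[ -\frac{d}{du}\E W_u\ge q\,\E[\text{number of receptive cells}]. \]

Suppose that $t\le W_1\le W_0\le 3t$, and let $\pi$ be a chain of weight $W_u$. Call a row or column of cells \emph{heavy} if it contains more than $a/2$ points of $\pi$. There are at most $6t/a$ heavy rows and at most $6t/a$ heavy columns. A cell which meets $\pi$ and lies in no heavy row or column is receptive, as we see by deleting from $\pi$ the points in its row and column. Thus, if fewer than $t/a$ cells are receptive, at least $t/2$ points of $\pi$ lie in a union of at most $7t/a$ rows, or of at most $7t/a$ columns. By~\eqref{eq:first}, such a chain exists with probability at most $2^{r+1}(28e^2/a)^{t/2}=o(1)$. So the expected number of receptive cells is at least $t/(2a)$ for every $u$. Integrating over $u$ proves~\eqref{eq:gap}.

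Now let $A\ge2$ be a large constant, and define $W'$ like $W_1$, but counting at most $A$ points in every cell. A chain meets at most one cell on each of the $2r-1$ antidiagonals. Changing the points on one antidiagonal therefore changes $W'$ by at most $A$. By the bounded differences inequality~\cite{McD} and~\eqref{eq:gap}, we have $W'\le(2-3\eps)t$ with probability $1-e^{-\Omega(t)}$.

Choose $A$ so that $\E\exp(5(Y-A)_+/\eps)\le2$, where $Y$ is Poisson with mean one. Every chain lies in one of at most $4^r$ monotone paths of $2r-1$ cells. Markov's inequality and a union bound give
\[ \Pr[W_1-W'\ge\eps t]\le4^r\cdot2^{2r}e^{-5t}=e^{-\Omega(t)}. \]
Together with Theorem~\ref{thm:length}, this shows that $L(Q_t)-W_1\ge\eps t$ with probability $1-e^{-\Omega(t)}$. On this event, a longest chain has three or more points in at least $\eps t/(a+1)$ special cells. In each such cell, its second point can be replaced by the unique point of the cell incomparable with it. These replacements can be made independently, so $N(Q_t)\ge2^{\eps t/(a+1)}$.
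\end{proof}

\subsection{Reduction to nearly straight blocks}
Let $\ell,s,\alpha\in[0,\infty)$. An \emph{$(\ell,s,\alpha)$-family} consists of sets $\calP_n$ of permutations of $\{1,\dots,n\}$, for infinitely many $n$, such that $|\calP_n|\ge n!\,e^{-(\alpha+o(1))\sqrt n}$ and, uniformly over $\calP_n$,
\[ L=(\ell+o(1))\sqrt n\qquad\text{and}\qquad S=(s+o(1))\sqrt n. \]
The family is \emph{rigid} if all its members have $N=1$. For $x,y\ge0$, put $\psi(x,y,w)=2\sqrt{xy}-w$.

\begin{lemma}\label{lem:blocks}
Fix an $(\ell,s,\alpha)$-family and $0<\delta\le1/10$. There is an integer $J$ such that the following holds as $n\to\infty$ along a subsequence, with $t=\sqrt n$ and $m=3t/J$. There are an integer $b\le\log n$, events $A_1,\dots,A_J$, and a non-decreasing sequence
\[ \Gamma(j)=(z_j,w_j)\in\R^2\times\mathbb Z,\qquad 0\le j\le Jb, \]
from $(0,0,0)$ to $(t,t,(\ell+o(1))t)$, with the properties below. We call $R_j=R(z_{j-1},z_j)$ a \emph{tile} and $B_i=R(z_{(i-1)b},z_{ib})$ a \emph{block}.
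\begin{enumerate}[label=(\alph*)]
\item The width and height of each block sum to at most $m$. Each tile has sides at most $\delta^2m$.
\item $\psi(\Gamma(j')-\Gamma(j))\le\delta m$ for all $j\le j'$.
\item All but at most $\delta^2J$ of the blocks $B_i$ are \emph{straight}. This means that $i<J$ and that some $v_i\in\R^3$ with $\|v_i\|\le\delta^2m$ satisfies
\[ \|\Gamma(j')-\Gamma(j)-(j'-j)v_i\|\le2\delta^2m\qquad\text{for }(i-1)b\le j\le j'\le(i+1)b. \]
\item The event $A_i$ depends only on $\Pi\cap B_i$ and is preserved by deleting points outside the tiles. Furthermore, $\prod_i\Pr[A_i]\ge e^{-(\alpha+o(1))t}$.
\item On $A_i$, the block $B_i$ contains at most $n$ points, and $L(R(z_j,z_{j'}))=w_{j'}-w_j$ whenever $(i-1)b\le j\le j'\le ib$.
\item There are numbers $\sigma_i$ with sum $(s+o(1))t$ such that $S(B_i)=\sigma_i+o(t)$ uniformly on $A_i$. If the family is rigid, then $S(B_i)=0$ on $A_i$.
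\end{enumerate}
\end{lemma}
\begin{proof}
Divide $Q_t$ by an $n^3\times n^3$ grid. With probability at least $e^{-(\alpha+o(1))t}$, the square contains exactly $n$ points, their relative order belongs to $\calP_n$, and no two of them share a row or column of the grid. Consider such a configuration, and let $M$ be the largest power of two not exceeding $\log n$.

For any chain, there is a monotone path from $(0,0)$ to $(t,t)$ that crosses the grid cells of its points diagonally and otherwise follows grid lines. On this path, choose grid vertices $(0,0)=z_0\le\dots\le z_M=(t,t)$ such that the coordinate sum of $z_j$ is within $1$ of $2tj/M$. The chain then lies in the union of the rectangles $R_j=R(z_{j-1},z_j)$. There are at most $(n^3+1)^{2M}=e^{o(t)}$ possible sequences $(z_j)$, so one of them works for an $e^{-o(t)}$ proportion of the longest chains. For this sequence,
\begin{equation}\label{eq:split}
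L(Q_t)=\sum_jL(R_j),\qquad \sum_jS(R_j)\le S(Q_t)\le\sum_jS(R_j)+\eta,
\end{equation}
where $\eta=o(t)$ is deterministic. For a rigid family, we take $\eta=0$.

By the pigeonhole principle, we can fix the sequence $(z_j)$ and the integers $l_j=L(R_j)$ and $s_j=\lceil S(R_j)\rceil$ while retaining an event $E$ of probability at least $e^{-(\alpha+o(1))t}$. Put $w_j=l_1+\dots+l_j$. On $E$, the first part of~\eqref{eq:split} forces $L(R(z_j,z_{j'}))=w_{j'}-w_j$ for all $j\le j'$. Comparing $\Pr[E]$ with the first bound in~\eqref{eq:rect}, we obtain
\begin{equation}\label{eq:noshort}
\max_{j\le j'}\psi(\Gamma(j')-\Gamma(j))=o(t).
\end{equation}

The functions $\gamma_n(u)=\Gamma(\lfloor uM\rfloor)/t$ on $[0,1]$ are non-decreasing and uniformly bounded. By Helly's selection theorem, a subsequence converges pointwise to a non-decreasing function $\gamma$, which is differentiable almost everywhere. If $\gamma$ is differentiable at $u\in(0,1)$, then for all large $J$ it is within $\delta^2/J$ of its tangent on $[u-2/J,u+2/J]$. We can therefore fix a power of two $J$ such that, for all but at most $\delta^2J$ indices $1\le i\le J$, we have $i<J$ and $\gamma$ is within $\delta^2/J$ of an affine map on $[(i-1)/J,(i+1)/J]$. By monotonicity and convergence on a fine finite mesh, $\gamma_n$ is eventually within $3\delta^2/J$ of the same map on that interval. Put $b=M/J$, and let $v_i$ be $t/M$ times the slope of the map. Since $M\to\infty$, properties (a) and (c) hold for large $n$. Property (b) follows from~\eqref{eq:noshort}.

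Finally, let $I_i=\{(i-1)b+1,\dots,ib\}$ and $\sigma_i=\sum_{j\in I_i}s_j$. Let $A_i$ be the event that $L(R_j)=l_j$ and $\lceil S(R_j)\rceil=s_j$ for all $j\in I_i$, and that
\[ L(B_i)=\sum_{j\in I_i}l_j,\qquad S(B_i)\le\sigma_i+\eta,\qquad|\Pi\cap B_i|\le n. \]
Concatenating longest chains in $B_i$ with longest chains in the remaining tiles, we see from~\eqref{eq:split} that $E\subseteq A_i$. The events $A_i$ are independent, so $\prod_i\Pr[A_i]\ge\Pr[E]$. On $A_i$, any choice of longest chains in the tiles of $B_i$ forms a longest chain in $B_i$. This gives (e), and also $S(B_i)\ge\sigma_i-b$, which yields (f). It also shows that deleting points outside the tiles leaves $L(B_i)$ unchanged and cannot increase $S(B_i)$. This completes the proof of (d).
\end{proof}

\subsection{Gluing the blocks}

\begin{lemma}\label{lem:glue}
Fix an $(\ell,s,\alpha)$-family and $\eps>0$. There is a constant $D$ such that, for every sufficiently large real $T$, the following all hold with probability at least $e^{-(\alpha+\eps)T}$:
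\begin{itemize}
\item $|L(Q_T)-\ell T|\le\eps T$ and $|S(Q_T)-sT|\le\eps T$;
\item at most $DT$ points belong to a longest chain in $Q_T$;
\item if the family is rigid, then $N(Q_T)=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $C=10^5$. Apply Lemma~\ref{lem:blocks} with a sufficiently small $\delta$, and fix a sufficiently large $n$ in the resulting subsequence. In this proof, $o(1)$ denotes a quantity that is made small by this choice of $n$, and the constants in $O(\cdot)$ are absolute.

Choose an integer $K$ and a real $H\in[\delta^2m,2\delta^2m]$ with $T=K(t+2JH)$. This is possible for all large $T$, and $Kt\le T\le(1+12\delta^2)Kt$. Take $K$ translated \emph{copies} of $B_1$, then $K$ copies of $B_2$, and so on, each with its tiles. Give each copy two squares of side $H$, one before it and one after it. Place all these rectangles corner to corner in increasing order, from $(0,0)$ to $(T,T)$.

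For a copy $B=R(p,q)$, let $\delta_B=\delta$ if its block is straight, and $\delta_B=1/\delta$ otherwise. Put $k_B=\lceil C\delta_Bm\rceil$. The \emph{slots} of $B$ are the $2k_B$ squares
\[ p-X_j\quad\text{and}\quad q+X_j,\qquad\text{where }X_j=\Big(\frac{H(j-1)^2}{k_B^2},\frac{Hj^2}{k_B^2}\Big)^2,\quad1\le j\le k_B. \]
Each slot has side at most $2H/k_B\le1/C$. By (c), the total number of slots is $P=O(\delta Kt)$.

Let $F_0$ be the event that every copy of $B_i$ satisfies the translate of $A_i$, for each $i$, and that every slot contains exactly one point. We call these points \emph{pins}. The product of the sides of $X_1,\dots,X_{k_B}$ is at least $H^{k_B}k_B!/k_B^{2k_B}\ge(H/(ek_B))^{k_B}$, and $H/k_B\ge\delta^3/(2C)$. A slot of area $A\le1$ contains exactly one point with probability at least $A/e$. Hence, by (d),
\begin{equation}\label{eq:F0}
\Pr[F_0]\ge\exp\big(-(\alpha+o(1)+O(\delta\log(1/\delta)))Kt\big).
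\end{equation}

Call a point of $\Pi$ \emph{free} if it lies in no tile and no slot. We impose two conditions on the free points. Regard $(0,0)$ and $(T,T)$ as degenerate slots, each holding a pin. Consider two slots with at most one copy between them, and let $g$ be the number of slots strictly between them. Their \emph{margin} is the smallest rectangle containing both slots, with the intervening copy removed if there is one. Let $F_1$ be the event that, for every such pair, the margin contains no chain of $g_+=\max(g,1)$ free points.

The \emph{anchors} of a copy $R(p,q)$ are its $b+1$ translated points $z_j$, together with $p-(2H,2H)$ and $q+(2H,2H)$. Let $F_2$ be the following event: for any $r\ge1$ consecutive copies, and any rectangle $R$ from an anchor of the first to an anchor of the last, every chain of free points in $R$ has size at most $2\sqrt{\area(R)}+r\delta m$.

\begin{claim}\label{cl:free}
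We have $\Pr[F_1]\ge2^{-P-1}$ and $\Pr[F_2]\ge2^{-KJ}$.
\end{claim}
\begin{proof}
If no copy lies between the two slots, their margin is a square of area at most $(g+2)^2/C^2$. Otherwise, suppose that they are the $j$th slot before and the $j'$th slot after a copy $B$, so that $j,j'\le g+1$. The first slot extends at most $2Hj^2/k_B^2$ beyond the corner of $B$ in each coordinate. This remains true when $j>k_B$, since the distance is always at most $2H$. The same applies to the second slot. So the margin is covered by four strips of length at most $m+4H\le2m$ and width at most $2H(g+1)^2/k_B^2\le4(g+1)^2/(C^2m)$.

In both cases, the margin is covered by four rectangles of area at most $32g_+^2/C^2$ each. By~\eqref{eq:first}, it contains a chain of $g_+$ free points with probability at most
\[ 4\big(512e^2/C^2\big)^{g_+/4}\le4^{-g_+}. \]
A pair is determined by its first slot and by $g$. As $\prod_{g\ge0}(1-4^{-g_+})\ge1/2$, Harris' inequality gives the first bound.

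For the second bound, fix the first copy. For each $r$ there are at most $(b+3)^2$ rectangles to consider, with sides at most $2rm$. By~\eqref{eq:rect}, the probability that any of them violates the condition is at most $\sum_{r\ge1}(b+3)^2e^{-crm}$, where $c>0$ depends only on $\delta$. This is at most $1/2$ for large $n$, since $b\le\log n$. Applying Harris' inequality over the $KJ$ choices of the first copy finishes the proof.
\end{proof}

The events $F_1$ and $F_2$ are decreasing and depend only on the free points. By (d), once the points in the tiles and slots are fixed, $F_0$ is also decreasing in the free points. Harris' inequality, \eqref{eq:F0} and Claim~\ref{cl:free} give
\begin{equation}\label{eq:all}
\Pr[F_0\cap F_1\cap F_2]\ge\Pr[F_0]\Pr[F_1]\Pr[F_2]\ge e^{-(\alpha+\eps)T}.
\end{equation}

Next, we show that repeating the blocks approximately preserves (b). The \emph{increment} of a translate of the tile $R_j$ is the vector $\Gamma(j)-\Gamma(j-1)$.

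\begin{claim}\label{cl:short}
Let $\calB$ be a set of $r\ge1$ consecutive copies. Let $\Delta=(\Delta_x,\Delta_y,\Delta_w)$ be the sum of the increments of a possibly empty sequence of consecutive tiles in these copies. Then
\[ 2\sqrt{(\Delta_x+10r\delta^2m)(\Delta_y+10r\delta^2m)}\le\Delta_w+70m\sum_{B\in\calB}\delta_B. \]
\end{claim}
\begin{proof}
Remove tiles from both ends of the sequence until it is empty or both its end tiles lie in copies of straight blocks. Let $\Delta'$ be the sum of the remaining increments. We find a vector $\Theta\ge0$ with
\begin{equation}\label{eq:theta}
\|\Delta'-\Theta\|\le10r\delta^2m\qquad\text{and}\qquad\psi(\Theta)\le r\delta m.
\end{equation}
If nothing remains, take $\Theta=0$. Otherwise, suppose that the sequence starts in a copy of $B_i$ and ends in a copy of $B_{i'}$.

Suppose first that $i'\le i+1$, and let $h\le rb$ be the number of remaining tiles. Applying (c) for $B_i$ in each copy, we get $\|\Delta'-hv_i\|\le2r\delta^2m$. The vector $\Theta=(h/b)(\Gamma(ib)-\Gamma((i-1)b))$ is also within $2r\delta^2m$ of $hv_i$. Since $\psi$ is homogeneous, (b) gives~\eqref{eq:theta}.

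Now suppose that $i'\ge i+2$, so that $r\ge K$. Let $h$ and $h'$ be the numbers of remaining tiles in copies of $B_i$ and of $B_{i'}$. Put
\[ j=ib-\lfloor h/K\rfloor,\qquad j'=(i'-1)b+\lfloor h'/K\rfloor,\qquad\Theta=K(\Gamma(j')-\Gamma(j)). \]
The blocks strictly between $B_i$ and $B_{i'}$ contribute equally to $\Delta'$ and $\Theta$. The contributions of $B_i$ are within $2K\delta^2m$ of $hv_i$ and of $K\lfloor h/K\rfloor v_i$, respectively, so they differ by at most $5K\delta^2m$. The same holds for $B_{i'}$, and again (b) gives~\eqref{eq:theta}.

Write $\Theta=(x,y,w)$, and let $r'$ be the number of copies in $\calB$ whose block is not straight. By (a) and~\eqref{eq:theta}, we have $x+y\le2rm$ and $w\le\Delta_w+r\delta m$. The two factors under the root in the claim are at most $x+d$ and $y+d$, where $d=20r\delta^2m+r'm$. Finally,
\begin{align*}
2\sqrt{(x+d)(y+d)}&\le2\sqrt{xy}+2\sqrt{d(x+y)}+2d\\
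&\le2\sqrt{xy}+\delta(x+y)+3d/\delta\le\Delta_w+64r\delta m+3r'm/\delta.
\end{align*}
Both $r\delta$ and $r'/\delta$ are at most $\sum_{B\in\calB}\delta_B$, so the claim follows.
\end{proof}

\begin{claim}\label{cl:pins}
On $F_0\cap F_1\cap F_2$, the longest chains in $Q_T$ are exactly the sets consisting of all pins in $Q_T$ and one longest chain from each copy.
\end{claim}
\begin{proof}
Take a longest chain and add $(0,0)$ and $(T,T)$ to it. Consider two pins that are consecutive among the pins on this chain, and let $\pi$ be the part of the chain strictly between them. Suppose that $g$ pins are skipped, and let $\calB$ be the set of copies between the two pins. Since the chain is longest,
\begin{equation}\label{eq:opt}
|\pi|\ge g+\sum_{B\in\calB}L(B).
\end{equation}
If $|\calB|\le1$, then the points of $\pi$ outside the copies are free points of the margin. There are at least $g$ of them by~\eqref{eq:opt}, and fewer than $g_+$ by $F_1$. Hence $g=0$ and there are none. It remains to rule out $|\calB|\ge2$.

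In that case, at least one of the two squares of each $B\in\calB$ is skipped entirely, so
\begin{equation}\label{eq:loss}
g\ge Cm\sum_{B\in\calB}\delta_B.
\end{equation}
For each copy whose tiles meet $\pi$, call the part of $\pi$ from its first to its last point in these tiles a \emph{visit}. Assign to the visit the tiles from the one containing its first point to the one containing its last. By (e), the size of the visit is at most the sum of the third coordinates of their increments.

The rest of $\pi$ consists of free points. It splits into \emph{excursions}, possibly empty, before, between and after the visits. Assign to each excursion the tiles of $\calB$ strictly between those of the adjacent visits, and let $\Delta$ be the sum of their increments. Every tile of $\calB$ has now been assigned exactly once.

For an excursion, let $\calB'$ consist of the copies from that of the preceding visit to that of the following visit. If either visit is absent, use the first or last copy of $\calB$ instead. Put $r=|\calB'|$. The excursion lies in a rectangle from an anchor of the first copy of $\calB'$ to an anchor of the last. Besides the assigned tiles, this rectangle spans at most two tiles and $2r+2$ squares of side $H$. Its sides are therefore at most $\Delta_x+10r\delta^2m$ and $\Delta_y+10r\delta^2m$. By $F_2$ and Claim~\ref{cl:short}, the excursion has at most $\Delta_w+71m\sum_{B\in\calB'}\delta_B$ points. Each copy belongs to $\calB'$ for at most two excursions, so
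\[ |\pi|\le\sum_{B\in\calB}L(B)+142m\sum_{B\in\calB}\delta_B. \]
This contradicts~\eqref{eq:opt} and~\eqref{eq:loss}.
\end{proof}

On the event in~\eqref{eq:all}, Claim~\ref{cl:pins} and properties (e) and (f) give
\[ L(Q_T)=Kw_{Jb}+P=(\ell+o(1)+O(\delta))Kt,\qquad S(Q_T)=\sum_BS(B)=(s+o(1))Kt. \]
If the family is rigid, then $S(Q_T)=0$. Finally, at most $KJn+P$ points lie on longest chains, and this is at most $DT$ for a constant $D$ independent of $T$.
\end{proof}

\subsection{Returning to permutations}

\begin{lemma}\label{lem:thin}
Fix $\alpha,D\ge0$, let $T=\sqrt{n+n^{7/8}}$, and let $U_n\subseteq\mathbb Z^2$. Suppose that, with probability at least $e^{-\alpha T}$, we have $(L(Q_T),N(Q_T))\in U_n$ and at most $DT$ points lie on longest chains. Then $\Pr[(L_n,N_n)\in U_n]\ge e^{-(\alpha+o(1))\sqrt n}$.
\end{lemma}
\begin{proof}
The number of points in $Q_T$ lies between $n$ and $n+2n^{7/8}$, except with probability $e^{-\Omega(n^{3/4})}=o(e^{-\alpha T})$. When it does, keep $n$ of the points, chosen uniformly at random. Their relative order is a uniformly random permutation. Any given set of at most $DT$ points is kept with probability at least $(1-3n^{-1/8})^{DT}=e^{-o(\sqrt n)}$. If all points on longest chains are kept, then $L$ and $N$ do not change.
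\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\kappa=-\limsup_n n^{-1/2}\log\Pr[N_n=1]$. Lemma~\ref{lem:many} gives $\kappa>0$.

To see that $\kappa<\infty$, cover the diagonal of $Q_T$ by $\lceil CT\rceil$ equal slots, where $C=10^5$, and use no copies. With probability $e^{-O(T)}$, each slot contains exactly one point. Independently, the event $F_1$ holds with probability $e^{-O(T)}$, by the proof of Claim~\ref{cl:free}. The first paragraph of the proof of Claim~\ref{cl:pins} then shows that the pins form the only longest chain. By Lemma~\ref{lem:thin}, $\Pr[N_n=1]\ge e^{-O(\sqrt n)}$.

Take a subsequence along which the upper limit is attained. Since $\Pr[L_n\ge k]\le n^k/k!^2$, for a large constant $A$ the permutations with $L_n>A\sqrt n$ contribute negligibly to $\Pr[N_n=1]$. Among the other permutations with $N=1$, keep those with the most common value of $L$. Passing to a further subsequence, we obtain a rigid $(\ell,0,\kappa)$-family for some $\ell$. By Lemmas~\ref{lem:glue} and~\ref{lem:thin}, $\liminf_n n^{-1/2}\log\Pr[N_n=1]\ge-\kappa-\eps$ for every $\eps>0$, as required.
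\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Let $Z_n=(L_n,\log N_n)/\sqrt n$, and for $z\in\R^2$ put
\[ I(z)=-\lim_{\eps\to0}\limsup_{n\to\infty}\frac1{\sqrt n}\log\Pr[\|Z_n-z\|<\eps]. \]
If $z=(\ell,s)$ and $I(z)<\infty$, a diagonal argument gives an $(\ell,s,I(z))$-family. Lemmas~\ref{lem:glue} and~\ref{lem:thin} then show that $I(z)$ is unchanged when the upper limit is replaced by the lower limit. This is trivially true when $I(z)=\infty$. Equality of these two local rates implies the weak large deviation principle with rate function $I$~\cite[Theorem~4.1.11]{DeZ}.

Let $k$ be a positive integer. At most $k^{2r}$ permutations of length $r$ are unions of $k$ increasing subsequences, and a set of size $r$ has $2^{kr}$ ordered $k$-tuples of subsets. Counting $k$-tuples of increasing subsequences by their union gives
\begin{equation}\label{eq:moments}
\E\big[N_n^k\big]\le\sum_{r\ge0}\binom nr\frac{(2^kk^2)^r}{r!}\le\sum_{r\ge0}\frac{(2^kk^2n)^r}{r!^2}\le\exp\big(2^{k/2+1}k\sqrt n\big).
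\end{equation}
Together with $\Pr[L_n\ge r]\le n^r/r!^2$, this shows that $Z_n$ is exponentially tight at speed $\sqrt n$. Hence the full large deviation principle holds and $I$ is good~\cite[Lemma~1.2.18]{DeZ}.

By~\eqref{eq:moments}, we have $\E[N_n^{2\beta}]\le e^{O(\sqrt n)}$ for every fixed real $\beta$. This is the moment condition in Varadhan's lemma~\cite[Theorem~4.3.1]{DeZ}, so the limit $\lambda(\beta)$ exists and equals $\sup_{\ell,s}(\beta s-I(\ell,s))$. It is at least $-\kappa$ by Theorem~\ref{thm:main}, and it is less than infinity by~\eqref{eq:moments}. Lemma~\ref{lem:many} gives $\lambda(1)>0$.
\end{proof}

\section{Concluding remarks}
The constant $\kappa$ governs every fixed number of longest increasing subsequences: for each $k\ge1$,
\[ \Pr[N_n=k]=e^{-(\kappa+o(1))\sqrt n}. \]
For the lower bound, take a permutation with $N=1$ and replace one entry of its longest increasing subsequence by a decreasing run of $k$ consecutive values. For the upper bound, take a permutation with $N=k\ge2$ and an entry which lies on some but not all longest increasing subsequences. Replacing this entry by an increasing pair of consecutive values gives a permutation with $N<k$, so we can use induction on $k$. Both operations change the size by $O(1)$, and each image has $O(n)$ preimages.

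Our proofs do not identify $\kappa$ or $\lambda(1)$, and it would be interesting to know whether either has a closed form. We also do not know whether the rate function $I$ is convex. The construction in Lemma~\ref{lem:glue} preserves the macroscopic shape of a longest chain, and it does not obviously allow two different shapes to be mixed.

\begin{thebibliography}{99}\small
\bibitem{BDJ} J.~Baik, P.~Deift and K.~Johansson, On the distribution of the length of the longest increasing subsequence of random permutations, \emph{J. Amer. Math. Soc.} 12 (1999), 1119--1178.
\bibitem{BGS} R.~Basu, S.~Ganguly and A.~Sly, Upper tail large deviations in first passage percolation, \emph{Comm. Pure Appl. Math.} 74 (2021), 1577--1640.
\bibitem{BK} J.~van den Berg and H.~Kesten, Inequalities for the time constant in first-passage percolation, \emph{Ann. Appl. Probab.} 3 (1993), 56--80.
\bibitem{BD} M.~B\'ona and E.~DeJonge, Pattern avoiding permutations with a unique longest increasing subsequence, \emph{Electron. J. Combin.} 27(4) (2020).
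\bibitem{DV} D.~Dauvergne and B.~Vir\'ag, The scaling limit of the longest increasing subsequence, arXiv:2104.08210.
\bibitem{DeZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{DZ} J.-D.~Deuschel and O.~Zeitouni, On increasing subsequences of i.i.d.\ samples, \emph{Combin. Probab. Comput.} 8 (1999), 247--263.
\bibitem{DKNPS} H.~Duminil-Copin, H.~Kesten, F.~Nazarov, Y.~Peres and V.~Sidoravicius, On the number of maximal paths in directed last-passage percolation, \emph{Ann. Probab.} 48 (2020), 2176--2188.
\bibitem{Ham} J.~M.~Hammersley, A few seedlings of research, \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~1, 1972, 345--394.
\bibitem{KSH} P.~Krabbe, H.~Schawe and A.~K.~Hartmann, How many longest increasing subsequences are there?, arXiv:2003.12847.
\bibitem{LaP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
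\bibitem{LP} V.~Lifschitz and B.~Pittel, The number of increasing subsequences of the random permutation, \emph{J. Combin. Theory Ser. A} 31 (1981), 1--20.
\bibitem{LS} B.~F.~Logan and L.~A.~Shepp, A variational problem for random Young tableaux, \emph{Adv. Math.} 26 (1977), 206--222.
\bibitem{McD} C.~McDiarmid, On the method of bounded differences, \emph{Surveys in Combinatorics}, Cambridge University Press, 1989, 148--188.
\bibitem{Sep} T.~Sepp\"al\"ainen, Large deviations for increasing sequences on the plane, \emph{Probab. Theory Related Fields} 112 (1998), 221--244.
\bibitem{VK} A.~M.~Vershik and S.~V.~Kerov, Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tables, \emph{Soviet Math. Dokl.} 18 (1977), 527--531.
\end{thebibliography}

\end{document}
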